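# Negative Resistance of Arbitrary Shape in Brownian Transport

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which current–force characteristics an overdamped particle in a static periodic potential can approximate. We construct a two-dimensional entropic ratchet that follows any continuous curve between arrest and free drift, to any prescribed accuracy, at all forces at once. We prove that in three or more dimensions the limits of the velocity, as a function of force vector and temperature, are exactly the continuous maps with $|\mathbf v|^2\le \mathbf F\cdot\mathbf v$. We derive a finite-force reciprocity inequality which shows that this vector statement fails in the plane. We close with a consequence for ion channel data.

---

A passive conductor must dissipate. This fixes the sign of its current but leaves the slope free, and a range of forces in which the current falls is called negative resistance (NR). Cecchi and Magnasco [1] proved that an overdamped particle on a circle has no NR. They then found it numerically in a two-dimensional "entropic ratchet", and explained it by a backbone with a dead end. Trapping of this kind is also known in combs and lattice models [2–5]. Baryshnikov and Kvalheim [6] proved that NR occurs for a broad class of tilted potentials by computing the weak-noise exponent of the current. In neighboring settings, one can place the current reversals of driven ratchets at will [7], and the possible responses of finite Markov networks are under study [8,9]. To our knowledge, none of this work identifies the whole set of curves that a static landscape can produce.

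In this Letter we identify that set up to approximation. A single two-dimensional ratchet can follow any curve that dissipation allows, on the entire force axis (statement I). In three dimensions the direction of the velocity and its dependence on temperature can be prescribed as well (statement II). In the plane the direction obeys an additional law (statement III).

With friction and Boltzmann's constant set to one, the dynamics is

$$\dot{\mathbf x}=-\nabla V+\mathbf F+\boldsymbol\xi,\qquad \langle\xi_i(t)\xi_j(s)\rangle=2T\delta_{ij}\delta(t-s).\tag{1}$$

Suppose first that $V$ is smooth and has period one in each of $d$ directions. Write the steady probability density on the torus as $P=e^{-V/T}u$. Its current is $\mathbf J=P\mathbf b$, where $\mathbf b=\mathbf F-T\nabla\ln u$, and the mean velocity is $\mathbf v=\int\mathbf J$. Since $\nabla\cdot\mathbf J=0$, we have $\int\mathbf J\cdot\nabla\ln u=0$, so

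$$\int P|\mathbf b|^2=\mathbf F\cdot\mathbf v,\qquad T^2\!\int P|\nabla\ln u|^2=|\mathbf F|^2-\mathbf F\cdot\mathbf v.\tag{2}$$

Jensen's inequality gives the familiar dissipation bound [10]

$$|\mathbf v|^2\le\mathbf F\cdot\mathbf v.\tag{3}$$

In particular, the velocity along the force satisfies $0\le v/F\le1$. On the circle $v$ must also increase with $F$ [1]. We now show that one transverse coordinate removes every further restriction.

We use the setting of Ref. [1]: $T=1$, period $2\pi$ in $y$, confinement in $x$, and force $F\hat{\mathbf y}$.

**(I)** *Let $\tau(F)$ be continuous, with $0\le\tau(F)/F\le1$ for $F\ne0$, and let $\delta(F)>0$ be continuous. There is a smooth potential*

$$V(x,y)=W(x)+A(x)\cos\big(y-\varphi(x)\big),\tag{4}$$

*even in $x$, zero on the axis $x=0$, positive elsewhere and tending to infinity with $|x|$, with the following property. For every real $F$ there is a unique steady state on the cylinder, and its velocity satisfies $|v(F)-\tau(F)|<\delta(F)$.*

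As in Ref. [1], the ground state is a line with no energy barrier on it. The idea is to place washboards of different amplitudes side by side, and to twist the phase $\varphi$ between them so that the force selects which one is occupied. We join infinitely many such groups, in the manner of Carleman's approximation on the whole line [11].

Let $\varrho_{A,F}(y)$ and $\nu(A,F)$ be the steady density and velocity in the one-dimensional potential $A\cos y$. The usual quadrature [1,7] reads

$$\nu=\frac{2\pi(1-e^{-2\pi F})}{Q},\qquad Q=\int_0^{2\pi}\!\!\int_0^{2\pi}e^{A\cos(y+z)-A\cos y-Fz}\,dy\,dz .$$

The function $\nu$ is smooth and odd in $F$, and $\nu(0,F)=F$. We have $|\partial_FQ|\le2\pi Q$, and $Q\to\infty$ as $A\to\infty$. Hence $\nu$ and $\partial_F\nu$ tend to zero in that limit, uniformly for bounded $F$.

For any smooth even potential of the form (4), the stationary Fokker–Planck equation has a positive even solution $P$ with no net flux through the circles $x=\text{const}$. To obtain it, put reflecting walls at $x=\pm R$, normalize at one point, and let $R\to\infty$ using the Harnack and Schauder estimates [12]. We will check integrability at the end. Put $p(x)=\int P\,dy$ and $q=pe^{W}$, and let $\langle\cdot\rangle_x$ denote the average over $y$ with density $P/p$. The absence of flux says that

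$$(\ln q)'=-\big\langle\partial_x[A\cos(y-\varphi)]\big\rangle_x .\tag{5}$$

The mean velocity along $y$ at position $x$ is $\bar v(x)=F+A\langle\sin(y-\varphi)\rangle_x$.

We need a local form of the averaging principle [13]. Suppose that on a stretch of length $1/\varepsilon$ the functions $A$, $\varphi$ and $W$ (the last up to a constant) are fixed smooth functions of $X=\varepsilon(x-x_0)\in[0,1]$. Then

$$P(x,y)/p(x)-\varrho_{A,F}(y-\varphi)\to0\qquad(\varepsilon\to0).\tag{6}$$

The convergence is uniform in $y$, for $X$ in a compact subset of $(0,1)$, for bounded $F$, and over all positive solutions without flux. It therefore holds whatever we build outside the stretch.

If (6) failed along some sequence, we could center at the offending points, shift $y$, and normalize $p$ to one there. The Harnack and Schauder estimates give a limit $P_\infty$ on the whole cylinder, solving the equation for a potential $A\cos y$ with constant $A$. Since $(\ln p)'=O(\varepsilon)$, its marginal is identically one, and so it is bounded by Harnack's inequality. Write $P_\infty=\varrho(1+\chi)$, and let $j$ be the constant current of $\varrho=\varrho_{A,F}$. Then $\varrho\chi_{xx}+(\varrho\chi_y)_y-j\chi_y=0$, whence

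$$\frac{d^2}{dx^2}\int\varrho\chi^2\,dy=2\int\varrho\,(\chi_x^2+\chi_y^2)\,dy .$$

A bounded convex function on the line is constant, so $\chi$ is constant. Its mean is zero, so it vanishes. This contradiction proves (6).

We build the half $x\ge0$ from a central piece $[0,x_1]$ and stages $[x_n,x_{n+1}]$, $n\ge1$. On piece $n$, with $n=0$ for the central one, define

$$M_n=\int p\,dx,\qquad D_n=\int p\,|\bar v-\tau(F)|\,dx .$$

Put $q_n=q(x_n)$ and $\delta_n=\min_{|F|\le n+1}\delta(F)$. For each $n\ge1$ we will arrange the following.

- **(a)** $D_n\le\delta_nM_n/3$ for $|F|\le n+1$.
- **(b)** $D_0+\dots+D_{n-1}\le\delta_nM_n/3$ for $n\le|F|\le n+1$. For $n=1$ this is to hold for all $|F|\le2$.
- **(c)** For $|F|\le n-1$, $q_{n+1}\le2q_n$ and $(1+\max A)M_n\le4^{-n}q_n$, the maximum being taken over stage $n$.

Fix $n$, restrict to $|F|\le n+1$, and let $\eta=\delta_n/12$. Choose $A_*$ so large that $|\nu(A_*,F)|\le\eta$ and the odd function

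$$f(F)=F-\nu(A_*,F)$$

has $f'\ge1/2$. As $A$ runs from $0$ to $A_*$, $\nu(A,F')$ moves continuously from $F'$ to within $\eta$ of zero. It therefore comes within $\eta$ of $\tau(F')$. By uniform continuity there is an $h>0$, independent of $F'$, such that the same amplitude gives $|\nu(A,F)-\tau(F)|\le2\eta$ whenever $|F-F'|\le h$.

Let $L=f(n-\frac12)^2$, and choose $\gamma>0$ smaller than both $h^2/8$ and $f(n)^2-L$. Take finitely many forces $F_i$, with $f_i=f(F_i)$, such that every $F$ has $(f(F)-f_i)^2\le\gamma$ for some $i$. Let $A_i$ be the amplitude just found for $F'=F_i$.

Choose disjoint closed intervals $I_i\subset(0,1)$, which we call lanes. Choose smooth profiles $A(X)\in[0,A_*]$, $\Phi(X)$ and $w(X)$ as follows.

- On $I_i$, take $A=A_i$, $\Phi=2f_i$ and $w\ge f_i^2+L$, with equality on a subinterval.
- Let $\Phi$ vary only where $A=A_*$, and take $A=\Phi=0$ near both ends.
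- Outside the lanes, let $w$ be the constant $L+2\gamma+f(n+1)\max|\Phi|$.

Call a lane good for $F$ if $|F-F_i|\le h$, and put $H=\Phi f(F)-w$. On lane $i$ we have $H\le f^2-L-(f-f_i)^2$, with equality on the subinterval. Outside the lanes $H\le-L-2\gamma$. Consequently

$$\begin{aligned}H&\le f^2-L&&\text{everywhere},\\ H&\le f^2-L-2\gamma&&\text{off the good lanes},\\ H&\ge f^2-L-\gamma&&\text{on the subinterval of some lane}.\end{aligned}\tag{7}$$

Stage $n$ begins with a stretch of length $1/\varepsilon$ on which

$$A=A(X),\qquad\varphi=\lambda\Phi(X),\qquad W=\lambda w(X)+\ln(1/\varepsilon),\qquad X=\varepsilon(x-x_n).$$

It ends with a ramp of unit length, on which $A=\varphi=0$ and $W$ rises smoothly to its starting value in the next stage. We choose $\lambda$ large first, and then $\varepsilon$ small.

By (5) and (6),

$$\frac{d\ln q}{dX}=-\frac{dA}{dX}\int\varrho_{A,F}\cos y\,dy+\lambda\frac{d\Phi}{dX}\,[F-\nu(A,F)]+o(1).$$

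Near the two ends $q$ is exactly constant. The first term integrates to a function of $A(X)$ and $F$ that vanishes at $A=0$ and is at most $A_*$ in size. The second integrates to $\lambda\Phi f(F)$. Thus $q_{n+1}/q_n\to1$ as $\varepsilon\to0$, and for small $\varepsilon$

$$p\,dx=q_n\,e^{\lambda H+\vartheta}\,dX,\qquad|\vartheta|\le A_*+1.\tag{8}$$

The ramp holds no more mass than the flat unit interval just before it, so it at most doubles the mass outside the lanes.

The three requirements now follow, with constants independent of $\lambda$ and $\varepsilon$. By (7) and (8), the fraction of $M_n$ off the good lanes is $O(e^{-\lambda\gamma})$, and there $|\bar v-\tau|\le n+1+A_*$. On the good lanes, (6) gives $|\bar v-\tau|\le3\eta$ for small $\varepsilon$. This proves (a) for large $\lambda$.

For $|F|\ge n$ we have $M_n\ge c\,q_ne^{\lambda(f(n)^2-L-\gamma)}$, with a positive exponent. On the earlier pieces $W\ge0$, and (5) bounds $|(\ln q)'|$ by a constant already fixed. Their total error is therefore at most $Cq_n$, which proves (b) for $n\ge2$. For $|F|\le n-1$ we have $M_n\le Cq_ne^{\lambda(f(n-1)^2-L)}$, with a negative exponent, which proves (c).

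We also take $\lambda L\ge A_*+n$, so that $V\ge n$ on the stage. We take $\varepsilon$ small enough that the preceding ramp does rise.

The central piece is chosen right after stage 1. There $A=\varphi=0$, and $W$ is smooth and even and rises strictly from $W(0)=0$ to the start of stage 1. For $|F|\le2$ we have $D_0\le2x_1q_1$ and $M_1\ge cq_1$, so a small $x_1$ gives (b) for $n=1$.

For each $F$, (c) makes $P(1+|\partial_yV|)$ integrable. The particle cannot escape in finite time, because it would have to cross infinitely many unit intervals on which $x$ is a free Brownian motion. For a nonexplosive diffusion with smooth coefficients, a probability density solving the stationary Fokker–Planck equation is invariant [14]. Ellipticity makes it unique and ergodic, so $v=\int p\bar v\,dx/\int p\,dx$. Let $n\ge1$ be the smallest integer with $|F|\le n+1$. Applying (b) to stage $n$, and (a) to all stages from $n$ on, gives

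$$|v-\tau|\le\frac{\sum_k D_k}{\sum_k M_k}\le\frac23\,\delta_n<\delta(F).$$

This proves (I).

The tolerance may shrink as fast as we like at large $|F|$. Taking $\tau=F\sin^2F$ gives one ratchet that alternates forever between nearly free drift and near arrest, with infinitely many NR windows. Taking $\tau=F$ for $F>0$ and $\tau=F\exp(1-e^{-F})$ for $F<0$ gives a rectifier whose reverse current vanishes doubly exponentially. The faster-than-exponential decay discussed in Ref. [1] can thus be replaced by any decay law.

We now return to the unit torus, and let the temperature and the direction of the force vary as well.

**(II)** *For $d\ge3$, a map $\boldsymbol\tau(\mathbf F,T)$ on $\mathbb R^d\times(0,\infty)$ is a locally uniform limit of velocities of smooth potentials on the unit torus if and only if it is continuous and $|\boldsymbol\tau|^2\le\mathbf F\cdot\boldsymbol\tau$. For $d=2$ and forces $F\hat{\mathbf y}$, the limits of $v_y$ are exactly the continuous functions $\tau(F,T)$ with $0\le\tau/F\le1$ for $F\ne0$.*

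The potentials are not allowed to depend on $\mathbf F$ or $T$. Necessity follows from (3) and the continuity of $\mathbf v$. For sufficiency we collapse the motion onto a branched backbone, as Ref. [1] did heuristically. Such limits are classical [15,16], and we prove the stationary version that we need.

Let $\Gamma$ be a finite connected graph embedded in the torus, with straight edges. Edge $e$ has length $\ell_e$ and unit tangent $\mathbf t_e$, and we give it an energy $E_e$ and a width $c_e>0$. Lift it to $\mathbb R^d$ and put

$$U_e(\mathbf x)=E_e+\operatorname{dist}(\mathbf x,e)^2/(c_er)^2 .$$

Let $V_r$ be a smooth periodic function within $r$ of the minimum of all the $U_e$ and their lattice translates.

The backbone problem asks for a continuous $u\ge0$ on $\Gamma$ such that the density $\alpha_eu$ has total mass one, where $\alpha_e=c_e^{d-1}e^{-E_e/T}$. The current

$$j_e=\alpha_e\,(\mathbf F\cdot\mathbf t_e\,u-Tu')\tag{9}$$

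must be constant on each edge and conserved at each vertex. The backbone velocity is $\mathbf v_\Gamma=\sum_ej_e\ell_e\mathbf t_e$. We claim that if $r\to0$ while $(\mathbf F,T)$ converges to a point with $T>0$, then along a subsequence the velocity in $V_r$ tends to that of a backbone solution.

To see this, write $P=ag^2$ with $g>0$ and $a=(\pi Tr^2)^{(1-d)/2}e^{-V_r/T}$. Define $a_e$ on $\mathbb R^d$ in the same way from $U_e$. In coordinates $s$ along the edge and $\mathbf z$ across it,

$$a_e=\alpha_e\,\omega(s)\,G(\mathbf z).$$

Here $G$ is a normalized Gaussian of width $O(r)$, while $\omega=1$ on $[0,\ell_e]$ and has Gaussian tails of the same width. The sum of all the $a_e$ and their translates lies between $(1-O(r))a$ and $Ca$. In a fixed small neighborhood of any interior point of $e$, we have $a=(1+O(r))a_e$. By (2),

$$\int_{\mathbb R^d}a_e\,(g^2+|\nabla g|^2)\le C .$$

Let $\bar g(s)=\int gG\,d\mathbf z$. Jensen's inequality and the Gaussian Poincaré inequality give

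$$\int\omega\,(\bar g^2+\bar g'^{\,2})\,ds\le C,\qquad\int a_e\,(g-\bar g)^2\le Cr^2.\tag{10}$$

Along a subsequence, $\bar g$ therefore converges to some $g_e$, uniformly and weakly in $H^1(0,\ell_e)$. Applying the Poincaré inequality to the odd extension of $\bar g-\bar g(0)$ from $s<0$ shows that this tail has mass $O(r)$. The other tail is treated alike. Hence $P$ converges weakly to the measure $\sum_e\alpha_eg_e^2\,ds$, which has mass one.

On the ball of radius $r$ about a vertex, $a_e\ge cr^{1-d}$ for each edge that ends there. By (10), the mean of $g$ on this ball differs from the endpoint value of $\bar g$ by $O(\sqrt r)$. The functions $u=g_e^2$ therefore agree at the vertices.

By (2) and Cauchy–Schwarz, $\int_B|\mathbf J|\le|\mathbf F|(\int_BP)^{1/2}$ for every set $B$. So a further subsequence of $\mathbf J$ converges to a divergence-free measure on $\Gamma$ that puts no mass on the vertices. Take a smooth $\chi$ supported near an interior point of an edge. Testing the limit against $\nabla(z_k\chi)$ shows that its transverse components vanish.

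For the tangential component, use

$$\mathbf J\cdot\mathbf t_e=a\,(\mathbf F\cdot\mathbf t_e\,g^2-2Tg\,\partial_sg).$$

In the integral of this against $\chi$, replace $a$ by $a_e$, each undifferentiated $g$ by $\bar g$, and $\chi$ by its value at $\mathbf z=0$. By (10) the error tends to zero. Integrating over $\mathbf z$ and passing to the limit gives (9). Zero divergence makes $j_e$ constant and conserved, and $\int\mathbf J$ tends to $\mathbf v_\Gamma$. This proves the claim.

It remains to design $\Gamma$. Fix a compact set of pairs $(\mathbf F,T)$ and a tolerance $\eta$, and use the coordinates $\theta=(\mathbf F/T,1/T)$. At any point $\theta'$, the hypothesis lets us write

$$\boldsymbol\tau=m\,(\mathbf F\cdot\hat{\mathbf n})\,\hat{\mathbf n},\qquad\hat{\mathbf n}=\frac{\boldsymbol\tau}{|\boldsymbol\tau|},\qquad m=\frac{|\boldsymbol\tau|^2}{\mathbf F\cdot\boldsymbol\tau}\le1,$$

with $m=0$ if $\boldsymbol\tau=0$. Perturb these so that $0<m<1$ and $\hat{\mathbf n}$ is parallel to a lattice vector. By uniform continuity there is an $h>0$, independent of $\theta'$, such that $m(\mathbf F\cdot\hat{\mathbf n})\hat{\mathbf n}$ stays within $\eta$ of $\boldsymbol\tau$ for $|\theta-\theta'|\le h$. Choose an $h/2$-net $\theta_1,\dots,\theta_N$, with data $\mathbf F_i,T_i,m_i,\hat{\mathbf n}_i$. For $d=2$ we take $\boldsymbol\tau=\tau\hat{\mathbf y}$ and $\hat{\mathbf n}_i=\hat{\mathbf y}$.

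For large $\lambda$, pick points $\mathbf x_i\in\mathbb R^d$ within distance one of $2\lambda\mathbf F_i/T_i$, and one further point $\mathbf x_{N+1}$. Join consecutive points by segments to form a spine, which winds many times around the torus. Through each $\mathbf x_i$ with $i\le N$, draw the closed straight line of direction $\hat{\mathbf n}_i$, which we call a ring.

This graph can be embedded. For $d\ge3$, lines in general position do not meet. Each unwanted crossing, including one with a lattice translate, thus confines $(\mathbf x_1,\dots,\mathbf x_{N+1})$ to a null set, and there are only countably many to avoid. For $d=2$, give $\mathbf x_i$ the abscissa $i/(N+2)$. The spine is then a graph over $x$, and it meets each ring once.

Call the first length $\zeta$ of spine leaving $\mathbf x_i$ the $i$th trap. Give ring $i$ and trap $i$ the energy $-2\lambda/T_i$. Choose their widths so that $c^{d-1}$ times the length equals $m_ie^{-\lambda|\theta_i|^2}$ for the ring and $(1-m_i)e^{-\lambda|\theta_i|^2}$ for the trap. The rest of the spine has width one and a large energy $E$.

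Cutting any spine edge disconnects $\Gamma$, so the spine carries no current. By (9), $u\propto e^{\mathbf F\cdot\mathbf x/T}$ along its lift. On a ring, the only periodic solutions of (9) are constants, so mass there moves with velocity $(\mathbf F\cdot\hat{\mathbf n}_i)\hat{\mathbf n}_i$. The backbone solution is thus unique and continuous in $(\mathbf F,T)$. The claim then gives convergence as $r\to0$, uniformly on our compact set.

Up to a common factor, ring $i$ has mass $m_i\Omega_i$ and trap $i$ has mass $(1-m_i)\Omega_i(1+O(\zeta))$, where

$$\Omega_i=\exp\!\big(-\lambda|\theta-\theta_i|^2+O(1)\big).$$

The $O(1)$ term is bounded independently of $\lambda$. As $\zeta\to0$ and $E\to\infty$,

$$\mathbf v_\Gamma\to\frac{\sum_i\Omega_i\,m_i\,(\mathbf F\cdot\hat{\mathbf n}_i)\,\hat{\mathbf n}_i}{\sum_i\Omega_i}.\tag{11}$$

The terms with $|\theta-\theta_i|>h$ have relative weight $O(e^{-3\lambda h^2/4})$, so (11) is within $2\eta$ of $\boldsymbol\tau$ for large $\lambda$. We choose $\lambda$ first, then $\zeta$ and $E$, and finally $r$. Exhausting the parameter space by compact sets proves (II).

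In the plane, rings of different directions must cross, and this is a real obstruction.

**(III)** *There is a numerical constant $C$ such that, for every smooth potential on the unit two-torus, the velocities $\mathbf v_1,\mathbf v_2$ under any two forces with $|\mathbf F_i|\le F_0$ satisfy*

$$|\mathbf F_1\cdot\mathbf v_2-\mathbf F_2\cdot\mathbf v_1|\;(\mathbf v_1\times\mathbf v_2)^2\le C\,F_0^7/T.\tag{12}$$

This is Onsager reciprocity at finite force, with an error that does not depend on the potential. It excludes the Hall-like response $\boldsymbol\tau=(\mathbf F+\mathbf F^\perp)/2$, where $\perp$ denotes a quarter turn, although that response satisfies (3). Indeed, for orthogonal forces of size $F_0$ the left side of (12) would be $F_0^6/4$, which is too large when $F_0<T/(4C)$. By (II), its three-dimensional analog $(\mathbf F+\hat{\mathbf z}\times\mathbf F)/2$ can be approximated.

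A similar contrast occurs in high-contrast homogenization. There, thin fibers produce nonlocal limits in three dimensions [17], and the maximum principle restores compactness in two [18]. Our proof borrows the latter idea.

Rescale so that $T=1$. Put $\kappa=|\mathbf v_1\times\mathbf v_2|/F_0^2\le1$, which we may assume positive, and $\epsilon=F_0/\kappa^2$. We must show that the first factor in (12) is at most $C\epsilon F_0^2$. It never exceeds $2F_0^2$, so we may assume $\epsilon$ small. Since $\int\mathbf J_i\cdot\mathbf b_k=\mathbf v_i\cdot\mathbf F_k$,

$$\mathbf F_2\cdot\mathbf v_1-\mathbf F_1\cdot\mathbf v_2=\int(P_1-P_2)\,\mathbf b_1\cdot\mathbf b_2 .$$

By (2) and Cauchy–Schwarz, it suffices to prove that $u_1/u_2=1+O(\epsilon)$ everywhere.

On the plane, $\mathbf J_i=-\sigma_i\nabla w_i$, where $\sigma_i=e^{\mathbf F_i\cdot\mathbf x-V}$ and $w_i=u_ie^{-\mathbf F_i\cdot\mathbf x}$. Define stream functions by $d\psi_i=\mathbf J_i\times d\mathbf x$ and $\psi_i(0)=0$. Then $\nabla\cdot(\sigma_i\nabla w_i)=0$ and $\nabla\cdot(\sigma_i^{-1}\nabla\psi_i)=0$, so both $w_i$ and $\psi_i$ obey the maximum and minimum principles.

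Since $\int|\mathbf J_i|\le F_0$, there are a horizontal and a vertical circle along each of which $|\mathbf J_i|$ integrates to at most $F_0$. Their lifts bound a unit square. The oscillation of $\psi_i$ is at most $2F_0$ on its boundary, and hence also inside. The function $\psi_i-\mathbf v_i\times\mathbf x$ is periodic, so it is bounded by $4F_0$. Therefore $\Psi=(\psi_1^2+\psi_2^2)^{1/2}$ satisfies

$$\frac{\kappa F_0|\mathbf x|}{\sqrt2}-4\sqrt2F_0\le\Psi\le\sqrt2F_0|\mathbf x|+4\sqrt2F_0 .$$

It follows that $\Psi<7F_0$ on the unit cell centered at the origin, and that $\{\Psi\le9F_0\}$ lies in the disk of radius $R=21/\kappa$. Every regular level set of $\Psi$ between $8F_0$ and $9F_0$ thus contains a closed curve in that disk which surrounds the cell.

Let $\mathbf g=(\sqrt{u_1},\sqrt{u_2})$ and $K=|\nabla\mathbf g|/|\mathbf g|$. Equation (2) gives $\int(P_1+P_2)K^2\le F_0^2/2$, and hence $\int|\mathbf J_i|K\le F_0^2$ over a cell. Since $|\nabla\Psi|\le|\mathbf J_1|+|\mathbf J_2|$, the coarea formula yields

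$$\int_{8F_0}^{9F_0}d\beta\int_{\Psi=\beta}K\,ds\le CR^2F_0^2 .$$

So one of the surrounding curves has $\int K\,ds\le C\epsilon$. On that curve $|\mathbf g-\mathbf g_0|\le C\epsilon|\mathbf g_0|$, where $\mathbf g_0$ is the value at one of its points.

On the disk, $u_i$ and $w_i$ differ by a factor of at most $e^{F_0R}=1+O(\epsilon)$. The maximum and minimum principles for $w_i$ therefore extend the estimate $|\mathbf g-\mathbf g_0|\le C\epsilon|\mathbf g_0|$ to the cell, and by periodicity to the whole plane. Finally, $P_1$ and $P_2$ both have mass one, so the two components of $\mathbf g$ agree at some point. Thus $u_1/u_2=1+O(\epsilon)$, which proves (III).

We have shown that monotonicity is special to one dimension. Two dimensions allow any speed compatible with dissipation, and three allow any velocity vector. These are approximation theorems: we do not claim that a given curve is realized exactly, and we give no bound on how steep or finely structured the potential must be. We have also not determined the full set of vector responses in the plane, for which (3) and (12) are necessary conditions.

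Cecchi and Magnasco compared their ratchet with blocked and inactivating ion channels, and took the fast decay of the measured current as a sign of field-dependent barriers. Our results are consistent with that mechanism, but they limit what the shape of a curve can establish. Any continuous steady characteristic between arrest and free drift can be matched within error bars by one particle in a fixed two-dimensional landscape. Over a bounded range, its temperature dependence can be matched too. Ruling out such a description therefore requires further information, such as structural limits on the landscape or measurements of fluctuations and transients.

---

[1] G. A. Cecchi and M. O. Magnasco, Phys. Rev. Lett. **76**, 1968 (1996).

[2] S. R. White and M. Barma, J. Phys. A **17**, 2995 (1984).

[3] R. K. P. Zia, E. L. Praestgaard and O. G. Mouritsen, Am. J. Phys. **70**, 384 (2002).

[4] N. Berger, N. Gantert and J. Nagel, arXiv:1704.08844.

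[5] V. Betz, M. Meiners and I. Tomic, arXiv:2209.00241.

[6] Y. Baryshnikov and M. D. Kvalheim, Commun. Math. Phys. **400**, 853 (2023).

[7] P. Reimann, Phys. Rep. **361**, 57 (2002).

[8] C. Floyd *et al.*, arXiv:2409.05827.

[9] S. Fancher and J. M. Horowitz, arXiv:2607.12096.

[10] A. Dechant and S.-i. Sasa, Phys. Rev. E **97**, 062101 (2018).

[11] T. Carleman, Ark. Mat. Astr. Fys. **20B**, No. 4 (1927).

[12] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer (1983).

[13] R. Z. Khasminskii, Kybernetika **4**, 260 (1968).

[14] Echeverría's theorem; see S. N. Ethier and T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley (1986), Ch. 4, Theorem 9.17.

[15] M. I. Freidlin and A. D. Wentzell, Ann. Probab. **21**, 2215 (1993).

[16] S. Albeverio and S. Kusuoka, Ann. Probab. **40**, 2131 (2012).

[17] M. Camar-Eddine and P. Seppecher, Math. Models Methods Appl. Sci. **12**, 1153 (2002).

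[18] M. Briane and J. Casado-Díaz, J. Differential Equations **245**, 2038 (2008).
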